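\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\HdR}{{\rm H}_{\rm dR}}
\newcommand{\Hrd}{{\rm H}_{\rm rd}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\cone}{cone}

\title{Bezoutians and cohomology intersection numbers\\ of Euler--Laplace integrals}
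\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Matsubara-Heo's expansion of the cohomology intersection numbers of an Euler--Laplace integral in GKZ series. Stokes' formula expresses the intersection pairing of rapidly decreasing forms through one Laurent polynomial, a Bezoutian. Evaluating it on the series takes only the reflection formula for the $\Gamma$-function. No integration cycles are needed. We also restore a sign that is missing from the printed formula when the exponential factor is present.
\end{abstract}

\section{Introduction}

An Euler--Laplace integral is an integral of the form
\begin{equation}
\int\Phi\,\phi,\qquad \Phi=e^{h_0(x)}h_1(x)^{-\gamma_1}\cdots h_k(x)^{-\gamma_k}x^c .
\end{equation}
Here $h_l=\sum_{j\in I_l}z_jx^{\bar\ba(j)}$ are Laurent polynomials in $x=(x_1,\dots,x_n)$, the sets $I_0,\dots,I_k$ partition $\{1,\dots,N\}$, and $\phi$ is an algebraic $n$-form on $U=\{x\in(\C^*)^n\mid h_1\cdots h_k\neq0\}$. We allow $k=0$ or $I_0=\varnothing$. The connections $\nabla^\pm=d\pm d\log\Phi\wedge$ define algebraic de Rham cohomology groups $\HdR^n(U,\nabla^\pm)$. For generic data these groups are paired by the cohomology intersection form $\langle\bullet,\bullet\rangle_{ch}$, whose definition is recalled in \S\ref{sec:rd}. Matsubara-Heo expanded this form in series solutions of a GKZ system \cite[Theorems 1.1 and 8.1]{MH}. Our purpose is to give a simpler proof of his theorem.

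Put $r=n+k$ and $\delta=(\gamma,c)\in\C^r$. Let $A$ be the $r\times N$ matrix with columns $\ba(j)=(\be_l,\bar\ba(j))$ for $j\in I_l$, where the $\be_l$ are standard unit vectors and $\be_0=0$. For a vector $v$, we write $|v|$ for the sum of its entries, and $\Gamma(v)$, $\sin v$, $v!$ for products over the entries. We put $(v)_w=\Gamma(v+w)/\Gamma(v)$.

We identify a regular triangulation $T$ with its set of maximal simplices $\s\subset\{1,\dots,N\}$. Thus the cones $\cone(\s)=\sum_{i\in\s}\R_{\geq0}\ba(i)$ are the maximal cones of a simplicial fan with support $C=\sum_j\R_{\geq0}\ba(j)$, and there are $\omega\in\R^N$ and linear forms $\bn_\s$ such that
\begin{equation}\label{eq:regular}
\bn_\s\ba(i)=\omega_i\quad(i\in\s),\qquad \bn_\s\ba(j)<\omega_j\quad(j\in\bs),
\end{equation}
where $\bs$ is the complement of $\s$. Let $A_\s$ be the submatrix with columns in $\s$, and put
\[
\deg_\s v=|A_\s^{-1}v|,\qquad S_\s(v)=\sum_{i\in\s\cap I_0}(A_\s^{-1}v)_i,\qquad w_{\s j}=z_\s^{-A_\s^{-1}\ba(j)}z_j\quad(j\in\bs).
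\]
One calls $T$ \emph{unimodular} if $\det A_\s=\pm1$ for all $\s\in T$, and \emph{convergent} if $\deg_\s\ba(j)\leq1$ for all $\s\in T$ and all $j$. For such a $T$, the $\Gamma$-series of $\s$ and its dual are
\begin{align*}
\varphi_\s(z;\delta)&=z_\s^{-A_\s^{-1}\delta}\sum_{\bm\in\Z_{\geq0}^{\bs}}\frac{w_\s^{\bm}}{\Gamma({\bf 1}-A_\s^{-1}(\delta+A_{\bs}\bm))\,\bm!},\\
\varphi^\vee_\s(z;\delta)&=z_\s^{A_\s^{-1}\delta}\sum_{\bm\in\Z_{\geq0}^{\bs}}\frac{(-1)^{|\bm_0|+S_\s(A_{\bs}\bm)}\,w_\s^{\bm}}{\Gamma({\bf 1}+A_\s^{-1}(\delta-A_{\bs}\bm))\,\bm!}.
\end{align*}
Here $\bm_0$ is the part of $\bm$ indexed by $I_0$, and both series use the same branches of $\log z_i$. For $R>0$ we set
\[
V_\s=\{z\in(\C^*)^\s\times\C^{\bs}\ :\ |w_{\s j}|<R\text{ for all }j\in\bs\text{ with }\deg_\s\ba(j)=1\}
\]
and $U_T=(\C^*)^N\cap\bigcap_{\s\in T}V_\s$. By (\ref{eq:regular}), $U_T$ contains $(\varepsilon^{\omega_1},\dots,\varepsilon^{\omega_N})$ for small $\varepsilon>0$.

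\begin{thm}\label{thm:main}
Let $T$ be a convergent unimodular regular triangulation, and let $R$ be sufficiently small in terms of $A$ and $T$. Assume that no $\gamma_l$ and no entry of any $A_\s^{-1}\delta$, $\s\in T$, is an integer. Then $\langle\bullet,\bullet\rangle_{ch}$ is well defined and perfect at every $z\in U_T$. For $\ba,\ba'\in\Z^n$ and $\bb,\bb'\in\Z^k$, put $u=(-\bb,\ba)$ and $u'=(-\bb',\ba')$. Then
\begin{align}
\frac{\langle x^{\ba}h^{\bb}\frac{dx}{x},x^{\ba'}h^{\bb'}\frac{dx}{x}\rangle_{ch}}{(2\pi\ii)^n}
={}&(-1)^{|\bb|+|\bb'|}\gamma_1\cdots\gamma_k\,(\gamma-\bb)_{\bb}\,(-\gamma-\bb')_{\bb'}\nonumber\\
&\times\sum_{\s\in T}(-1)^{S_\s(u')}\frac{\pi^{n+k}}{\sin\pi A_\s^{-1}\delta}\,\varphi_\s(z;\delta+u)\,\varphi_\s^\vee(z;\delta-u').\label{eq:main}
\end{align}
\end{thm}

\noindent
Here $\frac{dx}{x}=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$ and $h^{\bb}=h_1^{b_1}\cdots h_k^{b_k}$. Since $T$ is unimodular, the condition on $A_\s^{-1}\delta$ says exactly that $\delta$ and its integer translates are very generic in the sense of \cite{MH}.

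\begin{rem}
The sign $(-1)^{S_\s(u')}$ is absent from the statement in \cite{MH}. It equals $1$ if $I_0=\varnothing$ or $u'=0$, but Example \ref{exa:sign} shows that the formula is false without it in general. The sign does occur in the proof of \cite[Theorem 8.1]{MH}, through the factor $\exp(-\pi\ii S_\s(\delta-u'))$ of the dual period. Apart from this correction, (\ref{eq:main}) is the formula of \cite{MH}.
\end{rem}

\subsection{Earlier methods I: Bases of cycles}

The proof in \cite{MH} rests on the twisted period relation of Cho and Matsumoto \cite{CM}. It identifies the Gauss--Manin system with the GKZ $\mathcal D$-module and compactifies the varieties $U$ in a family. It then builds rapid decay cycles from Pochhammer and Hankel contours, transports them to $U_T$, and computes their periods and intersection numbers. Goto and Matsubara-Heo \cite{GM} extended this method to non-unimodular triangulations when $h_0=0$.

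\subsection{Earlier methods II: Bilinear forms on solutions}

The work closest to ours is that of Borisov and Han \cite{BH}. For homogeneous configurations, they write down a pairing between solutions of two better-behaved GKZ systems, with coefficients polynomial in $z$. They prove that it is constant, and identify it with the inverse of an Euler characteristic pairing. Our evaluation on $\Gamma$-series in \S\ref{sec:series}, by constancy, monodromy and leading terms, follows their pattern. To obtain Theorem \ref{thm:main} in this way, one needs a pairing that also covers the irregular case and that is known to equal the intersection pairing, normalization included.

\subsection{Our method: The class of the diagonal}

Suppose first that $k=0$. We write $h_0(X)-h_0(Y)=\sum_i(1-t_i)g_i$, where the equations $t_i=1$ cut out the diagonal of the square of the torus. Applying Stokes' formula once for each $i$, we replace integration over the diagonal by integration against the algebraic form $\bigwedge_i(dt_i\wedge dg_i)$. The intersection number of two rapidly decreasing forms thereby becomes a finite bilinear expression in their moments. The case $k>0$ follows from Fubini's theorem. The $\Gamma$-series are such moments, and they diagonalize the expression.

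The coefficient of $\bigwedge_i(dt_i\wedge dg_i)$ is a kind of Bezoutian. That Bezoutians invert residue pairings is classical \cite{SS}, and the same principle appears for matrix factorizations and higher residues \cite{PV,KK}. Trading a subvariety for an exponential factor is the idea behind Dwork cohomology \cite{DMSS} and the Cayley trick \cite{GKZEuler,AS,MH}.

The only substantial result we quote is the general duality theorem that underlies the definition of $\langle\bullet,\bullet\rangle_{ch}$ (Theorem \ref{thm:duality}). We use no result of \cite{MH} and no theorem on GKZ systems.

\subsection{The structure of the paper}

In \S\ref{sec:rd} we identify rapid decay classes with solutions of a difference system. In \S\ref{sec:bezout} we prove the Bezoutian formula, and in \S\ref{sec:series} we evaluate it on $\Gamma$-series. In \S\ref{sec:bound} we show that the difference system has no further solutions. Theorem \ref{thm:main} follows in \S\ref{sec:proof} by linear algebra.

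\section{Rapid decay cohomology and contiguity relations}\label{sec:rd}

In this section and the next, we assume only that $\gamma_l\notin\Z$ and $h_l\not\equiv0$ for $l=1,\dots,k$.

Let $M=\{x\in(\C^*)^m\mid h(x)\neq0\}$ for a Laurent polynomial $h$, and put $\|x\|=|h|^{-1}+\sum_i(|x_i|+|x_i|^{-1})$. A smooth form on $M$ is \emph{rapidly decreasing} if each partial derivative of each coefficient is $O(\|x\|^q)$ for every $q\in\Z$. It is \emph{moderate} if each of them is $O(\|x\|^q)$ for some $q$. These conditions mean flatness, respectively moderate growth, along the boundary of a normal crossing compactification, and they are invariant under isomorphisms of varieties.

For two $m$-forms, one rapidly decreasing and the other moderate, we put
\[
(\xi,\eta)=\frac{\chi_m}{(2\pi\ii)^m}\int_M\xi\wedge\eta,\qquad\chi_m=(-1)^{m(m-1)/2}.
\]
Our integrals use the usual complex orientation, and $\chi_m$ converts it to the orientation of \cite[\S4]{MH}. Since $\chi_{m+m'}=(-1)^{mm'}\chi_m\chi_{m'}$, Fubini's theorem on a product $M\times M'$ reads
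\begin{equation}\label{eq:fubini}
(\xi\wedge\xi',\eta\wedge\eta')=(\xi,\eta)\,(\xi',\eta').
\end{equation}

Let $\nabla^\pm=d\pm\vartheta\wedge$ for a closed algebraic $1$-form $\vartheta$, and let $\Hrd^*(M,\nabla^\pm)$ be the cohomology of the complex of rapidly decreasing forms. The following is the global form of Hien's duality theorem \cite[\S4]{Hien} in rank one; see also \cite[\S2]{FSY}. It involves no genericity assumption.

\begin{thm}\label{thm:duality}
The inclusion of algebraic forms into moderate forms induces an isomorphism on $\nabla^\pm$-cohomology. The pairing $(\bullet,\bullet)$ is a perfect pairing between the finite-dimensional spaces $\HdR^m(M,\nabla^\pm)$ and $\Hrd^m(M,\nabla^\mp)$.
\end{thm}

Viewing a rapidly decreasing form as a moderate one gives a map $\can:\Hrd^n(U,\nabla^-)\to\HdR^n(U,\nabla^-)$. When this map is bijective, the intersection form is defined by
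\[
\langle\phi,\psi\rangle_{ch}=(2\pi\ii)^n\,(\phi,\can^{-1}\psi),\qquad\phi\in\HdR^n(U,\nabla^+),\quad\psi\in\HdR^n(U,\nabla^-),
\]
and it is then perfect. We will prove the bijectivity along with (\ref{eq:main}).

Let $\Sol^\pm$ be the space of functions $s:\Z^r\to\C$ that satisfy the \emph{contiguity relations}
\begin{equation}\label{eq:contiguity}
s(u)\,(u\pm\delta)\pm\sum_{j=1}^Nz_j\,s(u+\ba(j))\,\ba(j)=0\quad\text{in }\C^r\qquad(u\in\Z^r).
\end{equation}
For $u=(-\bb,\ba)$ we put
\begin{equation}\label{eq:eu}
e_u^\pm=\kappa^\pm(\bb)\,x^{\ba}h^{\bb}\frac{dx}{x},\qquad
\kappa^\pm(\bb)=(\mp1)^{|\bb|}(\pm\gamma)_{-\bb}=\frac{(\mp1)^{|\bb|}}{(\pm\gamma-\bb)_{\bb}}.
\end{equation}
The \emph{moments} of $\alpha\in\Hrd^n(U,\nabla^+)$ and $\beta\in\Hrd^n(U,\nabla^-)$ are
\[
\hat\alpha(u)=(\alpha,e_u^-),\qquad\hat\beta(u)=(e_u^+,\beta).
\]

\begin{lem}\label{lem:moments}
Taking moments gives isomorphisms $\Hrd^n(U,\nabla^\mp)\simeq\Sol^\pm$.
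\end{lem}

\begin{proof}
The space $\HdR^n(U,\nabla^\pm)$ is generated by the forms $[\bb,\ba]=x^{\ba}h^{\bb}\frac{dx}{x}$, with the defining relations
\begin{gather*}
[\bb,\ba]=\sum_{j\in I_l}z_j[\bb-\be_l,\ba+\bar\ba(j)]\qquad(l=1,\dots,k),\\
(\ba\pm c)[\bb,\ba]\pm\sum_{j\in I_0}z_j\bar\ba(j)[\bb,\ba+\bar\ba(j)]+\sum_{l=1}^k(b_l\mp\gamma_l)\sum_{j\in I_l}z_j\bar\ba(j)[\bb-\be_l,\ba+\bar\ba(j)]=0.
\end{gather*}
Indeed, the first line presents the space of algebraic $n$-forms on $U$. The $n$ components of the second are the images under $\nabla^\pm$ of the contractions of $[\bb,\ba]$ with the fields $x_i\partial/\partial x_i$.

Multiply the first line by $(b_l\mp\gamma_l)\kappa^\pm(\bb)$ and the second by $\kappa^\pm(\bb)$. These factors are non-zero, and $(b_l\mp\gamma_l)\kappa^\pm(\bb)=\pm\kappa^\pm(\bb-\be_l)$. We obtain the first $k$ and the last $n$ components of (\ref{eq:contiguity}), with $e_u^\pm$ in place of $s(u)$. Hence $\Sol^\pm$ is the dual of $\HdR^n(U,\nabla^\pm)$, and Theorem \ref{thm:duality} applies.
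\end{proof}

\section{A formula for intersection numbers}\label{sec:bezout}

In this section, we express $(\alpha,\beta)$ through finitely many moments. Let $\TT=(\C^*)^r$, and let $(X,Y)$ be the coordinates of $\TT\times\TT$. Choose a basis $\mu_1,\dots,\mu_r$ of $\Z^r$ and put $t_i=X^{\mu_i}Y^{-\mu_i}$. Then $(t,Y)$ is also a system of coordinates, in which the diagonal is $\{t_1=\dots=t_r=1\}$. We can therefore choose Laurent polynomials $g_{ij}(X,Y)$ with
\[
X^{\ba(j)}-Y^{\ba(j)}=\sum_{i=1}^r(1-t_i)\,g_{ij}\qquad(j=1,\dots,N).
\]
Put $g_i=\sum_jz_jg_{ij}$, and define the \emph{Bezoutian} $B=\sum_{u,v}B_{uv}(z)X^uY^v$ by
\[
dt_1\wedge\dots\wedge dt_r\wedge dg_1\wedge\dots\wedge dg_r=B\,\frac{dX}{X}\wedge\frac{dY}{Y}.
\]
It is a Laurent polynomial in $X,Y$ and a polynomial in $z$. For functions $s^\pm$ on $\Z^r$ we set
\[
W(s^+,s^-)=\sum_{u,v}B_{uv}(z)\,s^+(u)\,s^-(v).
\]

If $\det A_\s=\pm1$, we may take the $\ba(i)$, $i\in\s$, as the basis, with $g_{ii}=-Y^{\ba(i)}$ and $g_{ij}=0$ for distinct $i,j\in\s$. We write $B_\s$ and $W_\s$ for the result of such a choice. At $z_{\bs}=0$ we have $g_i=-z_iY^{\ba(i)}$, and so
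\begin{equation}\label{eq:simplex}
B_\s|_{z_{\bs}=0}=\prod_{i\in\s}\bigl(-z_iX^{\ba(i)}\bigr).
\end{equation}

\begin{thm}\label{thm:bezout}
For every choice of $\mu_i$ and $g_{ij}$, and for all $\alpha\in\Hrd^n(U,\nabla^+)$ and $\beta\in\Hrd^n(U,\nabla^-)$,
\[
\gamma_1\cdots\gamma_k\,(\alpha,\beta)=W(\hat\beta,\hat\alpha).
\]
\end{thm}

We need some notation for the proof. Put $\Psi(X)=X^\delta\exp\bigl(\sum_jz_jX^{\ba(j)}\bigr)$ and write $\delta=\sum_i\theta_i\mu_i$. Then
\[
\Theta:=d\log\frac{\Psi(X)}{\Psi(Y)}=\sum_{i=1}^r\Theta_i,\qquad\Theta_i=d\bigl((1-t_i)g_i\bigr)+\theta_i\frac{dt_i}{t_i}.
\]
The $2$-forms $\Omega_i=dt_i\wedge dg_i$ satisfy
\begin{equation}\label{eq:omega}
\Theta_i\wedge\Omega_i=0,\qquad dt_i\wedge\Theta_i=(1-t_i)\Omega_i,\qquad
\Omega:=\Omega_1\wedge\dots\wedge\Omega_r=\chi_rB\,\frac{dX}{X}\wedge\frac{dY}{Y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
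We represent the classes by closed rapidly decreasing forms.

\emph{The case $k=0$.} Here $U=\TT$ and $\Phi=\Psi$. The form $\eta_0=\beta(X)\wedge\alpha(Y)$ is rapidly decreasing, and $d\eta_0=\Theta\wedge\eta_0$. Put
\[
\eta_i=\Omega_1\wedge\dots\wedge\Omega_i\wedge\eta_0,\qquad Z_i=\{t_{i+1}=\dots=t_r=1\}.
\]
Thus $Z_0$ is the diagonal, $Z_i\simeq\C^*_{t_i}\times Z_{i-1}$, and $Z_r=\TT\times\TT$. The form $\Theta_j$ restricts to zero on $Z_i$ if $j>i$, and $\Theta_j\wedge\eta_{i-1}=0$ if $j<i$. On $Z_i$ we therefore have $d\eta_{i-1}=\Theta_i\wedge\eta_{i-1}$, and (\ref{eq:omega}) gives
\[
d\Bigl(\frac{dt_i}{t_i-1}\wedge\eta_{i-1}\Bigr)=\eta_i .
\]
Apply Stokes' formula on $Z_i\cap\{|t_i-1|\geq\varepsilon\}$ and let $\varepsilon\to0$. By rapid decay there is no contribution from infinity, so $\int_{Z_i}\eta_i=-2\pi\ii\int_{Z_{i-1}}\eta_{i-1}$. Hence
\[
\int_{\TT\times\TT}\Omega\wedge\eta_0=(-2\pi\ii)^r\int_\TT\beta\wedge\alpha=\chi_r(2\pi\ii)^{2r}(\alpha,\beta).
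\]
By (\ref{eq:omega}), the left-hand side equals
\[
\chi_r\sum_{u,v}B_{uv}\int_\TT X^u\frac{dX}{X}\wedge\beta\ \int_\TT\alpha\wedge Y^v\frac{dY}{Y}=\chi_r(2\pi\ii)^{2r}\,W(\hat\beta,\hat\alpha).
\]

\emph{The general case.} Apply Lemma \ref{lem:moments} to the integrand $e^{\zeta_l}\zeta_l^{\gamma_l}$ on $\C^*$. It provides $\nabla^\pm$-closed rapidly decreasing $1$-forms $\rho_l^\pm$ with moments
\[
\hat\rho_l^{\,-}(q)=(-1)^q(\gamma_l)_q,\qquad\hat\rho_l^{\,+}(q)=(-\gamma_l)_q\qquad(q\in\Z).
\]
The case $k=0$ and (\ref{eq:simplex}) give $(\rho_l^+,\rho_l^-)=-\hat\rho_l^{\,-}(1)\,\hat\rho_l^{\,+}(0)=\gamma_l$.

Write $X=(y,x)$. On the open set $(\C^*)^k\times U\subset\TT$ we use the coordinates $\zeta_l=y_lh_l(x)$ and $x$. For $u=(-\bb,\ba)$ we then have
\[
\Psi=\Phi\prod_{l=1}^ke^{\zeta_l}\zeta_l^{\gamma_l},\qquad X^u\frac{dX}{X}=\zeta^{-\bb}\frac{d\zeta}{\zeta}\wedge x^{\ba}h^{\bb}\frac{dx}{x}.
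\]
The forms $\tilde\alpha=\rho_1^+\wedge\dots\wedge\rho_k^+\wedge\alpha$ and $\tilde\beta=\rho_1^-\wedge\dots\wedge\rho_k^-\wedge\beta$ are rapidly decreasing on this open set. They extend by zero to rapidly decreasing forms on $\TT$, closed for $d+d\log\Psi\wedge$ and $d-d\log\Psi\wedge$ respectively. By (\ref{eq:fubini}) and (\ref{eq:eu}), their moments are $\hat\alpha$ and $\hat\beta$, and $(\tilde\alpha,\tilde\beta)=\gamma_1\cdots\gamma_k(\alpha,\beta)$. The case $k=0$, applied to $\Psi$, completes the proof.
\end{proof}

\begin{lem}\label{lem:flat}
Let $s^\pm\in\Sol^\pm$ depend holomorphically on $z$ in an open subset of $\C^N$. Suppose that
\begin{equation}\label{eq:derivative}
\frac{\partial s^\pm(u)}{\partial z_j}=\pm s^\pm(u+\ba(j))\qquad(j=1,\dots,N).
\end{equation}
Then $W(s^+,s^-)$ is locally constant.
\end{lem}

\begin{proof}
Let $\lambda$ be the linear functional $X^uY^v\frac{dX}{X}\wedge\frac{dY}{Y}\mapsto s^+(u)s^-(v)$, so that $W(s^+,s^-)=\chi_r\lambda(\Omega)$. By (\ref{eq:contiguity}), $\lambda$ kills the image under $d+\Theta\wedge$ of every algebraic $(2r-1)$-form. By (\ref{eq:derivative}), the derivative of $\lambda(\Omega)$ in $z_j$ is the value of $\lambda$ on
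\begin{align*}
\frac{\partial\Omega}{\partial z_j}+(X^{\ba(j)}-Y^{\ba(j)})\Omega
&=\sum_i\bigl(dt_i\wedge dg_{ij}+(1-t_i)g_{ij}\Omega_i\bigr)\wedge\bigwedge_{i'\neq i}\Omega_{i'}\\
&=-(d+\Theta\wedge)\sum_ig_{ij}\,dt_i\wedge\bigwedge_{i'\neq i}\Omega_{i'},
\end{align*}
where the last step uses (\ref{eq:omega}). So the derivative is zero.
\end{proof}

\section{Series solutions and their intersection numbers}\label{sec:series}

From now on, $T$ and $\delta$ are as in Theorem \ref{thm:main}. For $\s\in T$, let $v_\s\in\C^N$ have $\s$-part $-A_\s^{-1}\delta$ and $\bs$-part $0$. Following \cite{GKZToral}, we put
\begin{equation}\label{eq:series}
s_\s^\pm(u)=\sum_{p\in\Z^N,\ Ap=-u}(\pm1)^{|p|}\frac{z^{p\pm v_\s}}{\Gamma({\bf 1}+p\pm v_\s)}.
\end{equation}
Only the terms with $\bm:=p_{\bs}\geq0$ occur, and $p_\s=-A_\s^{-1}(u+A_{\bs}\bm)$. If $u=(-\bb,\ba)$, then $\sum_{j\in I_l}p_j=b_l$ for $l\geq1$, so that $|p|=|\bb|+|\bm_0|-S_\s(u+A_{\bs}\bm)$. Hence
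\begin{equation}\label{eq:compare}
s_\s^+(u)=\varphi_\s(z;\delta+u),\qquad s_\s^-(u)=(-1)^{|\bb|+S_\s(u)}\varphi_\s^\vee(z;\delta-u).
\end{equation}
The next lemma is standard, and we include its proof.

\begin{lem}\label{lem:series}
If $R$ is small in terms of $A$, the series $s_\s^\pm(u)$ define multivalued holomorphic functions on $V_\s$. They satisfy (\ref{eq:contiguity}) and (\ref{eq:derivative}).
\end{lem}

\begin{proof}
The term of index $\bm$ is $\pm z^\nu w_\s^{\bm}/\Gamma({\bf 1}+\nu+q)$, where $\nu$ is a fixed vector supported on $\s$ and $q=(-A_\s^{-1}A_{\bs}\bm,\bm)$. Write $q=q_+-q_-$ with non-negative vectors of disjoint supports, and put $P=|q_+|$ and $Q=|q_-|$. Then $P-Q=\sum_jm_j(1-\deg_\s\ba(j))$, where the numbers $1-\deg_\s\ba(j)$ are non-negative integers. The ratio test, applied to each $\Gamma$-factor, bounds $1/\Gamma({\bf 1}+\nu+q)$ by a constant times
\[
2^{P+Q}\frac{q_-!}{q_+!}\leq2^{P+Q}N^P\frac{Q!}{P!}\leq\frac{(2N)^{P+Q}}{(P-Q)!}\leq L^{|\bm|}\prod_{j:\,\deg_\s\ba(j)<1}\frac1{m_j!},
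\]
where $L$ depends only on $A$. So the convergence is locally uniform on $V_\s$ if $R\leq1/L$. Termwise differentiation gives (\ref{eq:derivative}). Since $A(p\pm v_\s)=-(u\pm\delta)$, applying $\sum_j\ba(j)z_j\partial/\partial z_j$ gives (\ref{eq:contiguity}).
\end{proof}

\begin{prop}\label{prop:gram}
For $\s,\tau\in T$ and $z\in U_T$,
\[
W_\s(s_\s^+,s_\tau^-)=\begin{cases}\pi^{-r}\sin\pi A_\s^{-1}\delta&(\s=\tau),\\ 0&(\s\neq\tau).\end{cases}
\]
\end{prop}

\begin{proof}
Put $\theta=A_\s^{-1}\delta$. By Lemma \ref{lem:flat}, the left-hand side is locally constant on $V_\s\cap V_\tau$.

If $\s\neq\tau$, choose $i\in\s\setminus\tau$ and rotate $z_i$ once around the origin. This loop stays in $U_T$, and it multiplies the constant by $e^{-2\pi\ii\theta_i}\neq1$. So the constant is zero.

If $\s=\tau$, we may evaluate at $z_{\bs}=0$, because $V_\s$ is connected. There each series reduces to one term, and (\ref{eq:simplex}) gives
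\[
W_\s(s_\s^+,s_\s^-)=\prod_{i\in\s}(-z_i)\,\frac{z_i^{-\theta_i-1}}{\Gamma(-\theta_i)}\,\frac{z_i^{\theta_i}}{\Gamma(1+\theta_i)}=\prod_{i\in\s}\frac{\sin\pi\theta_i}{\pi}.\qedhere
\]
\end{proof}

\section{A combinatorial bound on the number of solutions}\label{sec:bound}

In this section, we bound $\dim\Sol^\pm$ by the number $\#T$ of simplices. At Newton non-degenerate points, such dimensions are known from the work of Adolphson and Sperber \cite{AS}. We argue directly on $U_T$, using the familiar decomposition of a triangulated cone into half-open cones (see, e.g., \cite{KV}). Put
\[
K=1+\max_{\s\in T,\ i\in\s}\ \sum_{j\in\bs}\bigl|(A_\s^{-1}\ba(j))_i\bigr|.
\]

\begin{prop}\label{prop:bound}
If $R\leq K^{-\#T}$, then $\dim\Sol^\pm\leq\#T$ for every $z\in U_T$.
\end{prop}

\begin{proof}
\emph{Step 1: A solution $s$ that vanishes on $C\cap\Z^r$ is zero.} Each facet of $C$ contains a facet of some $\cone(\s)$. So $C$ is cut out by inequalities $\ell\geq0$, $\ell\in F$, where $F$ is a set of rows of the matrices $A_\s^{-1}$. If $u\notin C$, choose $\ell\in F$ with $\ell(u)<0$ and apply it to (\ref{eq:contiguity}). Since $\ell(u\pm\delta)\neq0$, this expresses $s(u)$ through the values $s(u+\ba(j))$ with $\ell(\ba(j))>0$. The claim follows by induction on $\sum_{\ell\in F}\max(0,-\ell(u))$.

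\emph{Step 2: Half-open cones.} For $u\in\cone(\s)$, let $[u]\in\R_{\geq0}^N$ be the vector supported on $\s$ with $A[u]=u$. By (\ref{eq:regular}), every $p\in\R_{\geq0}^N$ and $\tau\in T$ satisfy
\begin{equation}\label{eq:convex}
\omega\cdot p\geq\bn_\tau Ap,\quad\text{with equality if and only if $p$ is supported on $\tau$.}
\end{equation}
Thus $[u]$ is the unique minimizer of $\omega\cdot p$ among the $p\geq0$ with $Ap=u$, and it does not depend on $\s$. It is integral if $u$ is. We call the sum of its entries the \emph{degree} of $u$. There are finitely many lattice points of each degree.

Fix $\xi\in C$ such that no entry of any $A_\s^{-1}\xi$ vanishes. Let $C_\s$ be the set of $u\in\Z^r$ such that $u+\varepsilon\xi$ is interior to $\cone(\s)$ for all small $\varepsilon>0$. These sets partition $C\cap\Z^r$, and
\[
C_\s=u_\s+\sum_{i\in\s}\Z_{\geq0}\,\ba(i),\qquad u_\s=\sum_{i:\ (A_\s^{-1}\xi)_i<0}\ba(i).
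\]
Number the simplices by $o(\s)\in\{1,\dots,\#T\}$ in non-decreasing order of $\bn_\s\xi$.

\emph{Step 3: A solution $s$ that vanishes at all the $u_\s$ is zero.} This will prove the proposition. Suppose that $s\neq0$. By Step 1, $s$ is non-zero at some point of $C$. Among such points of least degree, choose $u\in C_\s$ to maximize $K^{-o(\s)}|z^{[u]}s(u)|$, where $\s$ varies with $u$.

Since $u\neq u_\s$, there is $i\in\s$ with $u_1:=u-\ba(i)\in C_\s$. This point has smaller degree, so $s(u_1)=0$. Applying the $i$-th row of $A_\s^{-1}$ to (\ref{eq:contiguity}) at $u_1$ gives
\[
z_is(u)=-\sum_{j\in\bs}(A_\s^{-1}\ba(j))_i\,z_j\,s(u_1+\ba(j)).
\]
Hence, for some $j\in\bs$, the point $u_2=u_1+\ba(j)$ satisfies
\begin{equation}\label{eq:large}
|z_js(u_2)|>K^{-1}|z_is(u)|.
\end{equation}
Let $u_2\in C_\tau$ and put $p=[u_1]+\be_j$. Then $Ap=u_2$ and $|p|=\deg u$, so
\[
\deg u-\deg u_2=\sum_{m\notin\tau}p_m\bigl(1-\deg_\tau\ba(m)\bigr),\qquad z^{p-[u_2]}=\prod_{m\notin\tau}w_{\tau m}^{p_m}.
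\]
The terms of the sum are non-negative, and $s(u_2)\neq0$. By the minimality of $\deg u$, all these terms vanish. So $\deg u_2=\deg u$, and every $w_{\tau m}$ that occurs in the product has modulus less than $R$. The choice of $u$ and (\ref{eq:large}) now give
\begin{equation}\label{eq:contradiction}
|z^{p-[u_2]}|=\frac{|z^ps(u_2)|}{|z^{[u_2]}s(u_2)|}>\frac{K^{-1}|z^{[u]}s(u)|}{|z^{[u_2]}s(u_2)|}\geq K^{o(\s)-o(\tau)-1}.
\end{equation}

If $p$ is not supported on $\tau$, the left-hand side is less than $R\leq K^{-\#T}$, which contradicts (\ref{eq:contradiction}).

If $p$ is supported on $\tau$, the left-hand side is $1$, and $\tau\neq\s$ because $j\in\tau$. By (\ref{eq:convex}), $\bn_\s u_1=\bn_\tau u_1$ and $\bn_\s(u_1+\varepsilon\xi)>\bn_\tau(u_1+\varepsilon\xi)$. So $\bn_\s\xi>\bn_\tau\xi$ and $o(\s)>o(\tau)$, which again contradicts (\ref{eq:contradiction}).
\end{proof}

\section{Quadratic relations for $\Gamma$-series}\label{sec:proof}

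\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R$ as in Lemma \ref{lem:series} and Proposition \ref{prop:bound}, and fix $z\in U_T$. None of $h_1,\dots,h_k$ vanishes identically, for otherwise the corresponding component of (\ref{eq:contiguity}) would force $\Sol^\pm=0$, against Proposition \ref{prop:gram}.

By Lemma \ref{lem:moments}, there are classes $\alpha_\s\in\Hrd^n(U,\nabla^+)$ and $\beta_\s\in\Hrd^n(U,\nabla^-)$ with moments $\hat\alpha_\s=s_\s^-$ and $\hat\beta_\s=s_\s^+$. Theorem \ref{thm:bezout} and Proposition \ref{prop:gram} give
\[
(\alpha_\s,\beta_\s)=\frac{\sin\pi A_\s^{-1}\delta}{\pi^r\,\gamma_1\cdots\gamma_k}\neq0,\qquad(\alpha_\tau,\beta_\s)=0\quad(\tau\neq\s).
\]
So both families are linearly independent, and by Proposition \ref{prop:bound} they are bases. By Theorem \ref{thm:duality}, the groups $\HdR^n(U,\nabla^\pm)$ also have dimension $\#T$.

For $\psi\in\HdR^n(U,\nabla^-)$, put
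\[
\beta=\sum_{\s\in T}\frac{(\alpha_\s,\psi)}{(\alpha_\s,\beta_\s)}\,\beta_\s .
\]
Then $(\alpha_\tau,\can\beta)=(\alpha_\tau,\beta)=(\alpha_\tau,\psi)$ for all $\tau$, so $\can\beta=\psi$ by Theorem \ref{thm:duality}. Thus $\can$ is surjective, hence bijective, and $\langle\bullet,\bullet\rangle_{ch}$ is well defined and perfect. Taking $\psi=e_{u'}^-$ and pairing $\beta$ with $e_u^+$, we obtain
\[
\frac{\langle e_u^+,e_{u'}^-\rangle_{ch}}{(2\pi\ii)^n}=\gamma_1\cdots\gamma_k\sum_{\s\in T}\frac{\pi^r}{\sin\pi A_\s^{-1}\delta}\,s_\s^+(u)\,s_\s^-(u').
\]
By (\ref{eq:eu}) and (\ref{eq:compare}), this is (\ref{eq:main}).
\end{proof}

\begin{exa}[Bessel functions]\label{exa:sign}
Let $\Phi=e^{z_1x+z_2/x}x^c$ with $c\notin\Z$. Then $A=(1,-1)$, $T=\{\{1\},\{2\}\}$ and $U_T=(\C^*)^2$. For $t=X/Y$ we find $g=-z_1Y+z_2X^{-1}$ and $B=-z_1X-z_2Y^{-1}$. For $\s=\{1\}$, Proposition \ref{prop:gram} is the classical cross-product relation of Bessel functions,
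\[
-z_1s_\s^+(1)s_\s^-(0)-z_2s_\s^+(0)s_\s^-(-1)=\frac{\sin\pi c}{\pi}.
\]

This example also shows that the sign in (\ref{eq:main}), which is $(-1)^{a'}$ here, is necessary. Let $E(a')$ be the right-hand side of (\ref{eq:main}) for $a=1$, with that sign omitted. As $z_2\to0$, the two simplices contribute
\[
\frac{\pi}{\sin\pi c}\,\frac{z_1^{-1-a'}}{\Gamma(-c)\Gamma(1+c-a')}+O(z_2)\qquad\text{and}\qquad O(z_2^{1+a'}).
\]
Hence $cE(0)+z_1E(1)-z_2E(-1)$ tends to $-2c/z_1\neq0$. But the form $(c+z_1x-z_2x^{-1})\frac{dx}{x}=-\nabla^-1$ is exact. So the numbers $E(a')$ cannot be the values of a pairing on cohomology.
\end{exa}

\begin{thebibliography}{DMSS}

\bibitem[AS]{AS} A.~Adolphson and S.~Sperber, On twisted de Rham cohomology, \emph{Nagoya Math. J.} 146 (1997), 55--81.

\bibitem[BH]{BH} L.~Borisov and Z.~Han, On hypergeometric duality conjecture, arXiv:2301.01374.

\bibitem[CM]{CM} K.~Cho and K.~Matsumoto, Intersection theory for twisted cohomologies and twisted Riemann's period relations I, \emph{Nagoya Math. J.} 139 (1995), 67--86.

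\bibitem[DMSS]{DMSS} A.~Dimca, F.~Maaref, C.~Sabbah and M.~Saito, Dwork cohomology and algebraic $\mathcal D$-modules, \emph{Math. Ann.} 318 (2000), 107--125.

\bibitem[FSY]{FSY} J.~Fres\'an, C.~Sabbah and J.-D.~Yu, Quadratic relations between periods of connections, arXiv:2005.11525.

\bibitem[GKZ1]{GKZToral} I.~M.~Gelfand, A.~V.~Zelevinsky and M.~M.~Kapranov, Hypergeometric functions and toral manifolds, \emph{Funct. Anal. Appl.} 23 (1989), 94--106.

\bibitem[GKZ2]{GKZEuler} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, Generalized Euler integrals and $A$-hypergeometric functions, \emph{Adv. Math.} 84 (1990), 255--271.

\bibitem[GM]{GM} Y.~Goto and S.-J.~Matsubara-Heo, Homology and cohomology intersection numbers of GKZ systems, arXiv:2006.07848.

\bibitem[H]{Hien} M.~Hien, Periods for flat algebraic connections, \emph{Invent. Math.} 178 (2009), 1--22; arXiv:0803.3463.

\bibitem[KK]{KK} H.~Kim and T.~Kim, Higher residues and canonical pairing on the twisted de Rham cohomology, arXiv:2304.11678.

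\bibitem[KV]{KV} M.~K\"oppe and S.~Verdoolaege, Computing parametric rational generating functions with a primal Barvinok algorithm, \emph{Electron. J. Combin.} 15 (2008), R16.

\bibitem[MH]{MH} S.-J.~Matsubara-Heo, Euler and Laplace integral representations of GKZ hypergeometric functions, arXiv:1904.00565; announced in \emph{Proc. Japan Acad. Ser. A} 96 (2020), 75--78 and 79--82.

\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations, \emph{Duke Math. J.} 161 (2012), 1863--1926.

\bibitem[SS]{SS} G.~Scheja and U.~Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, \emph{J. Reine Angew. Math.} 278/279 (1975), 174--190.

\end{thebibliography}

\end{document}
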